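# First-order $\Sigma_2$ with Successor over Infinite Words, without Factorization Forests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kallas, Kufleitner, and Lauser characterized the fragment $\Sigma_2[<,+1]$ over finite and infinite words. A regular language is definable in it if and only if it is a factor polynomial, and this happens exactly when it is open in the factor topology and its syntactic monoid is locally path-top. We give a short, elementary proof of their whole theorem. The hard step, from algebra to polynomials, rested on Simon's Factorization Forest Theorem. We replace that theorem by one inequality in the monoid and an induction on $\mathcal J$-classes. In the other direction, a single replacement lemma for formulas yields both the topological and the algebraic condition. Decidability of the fragment follows as a corollary.

*1998 ACM Subject Classification:* F.4.1 Mathematical Logic, F.4.3 Formal Languages.

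## 1 Introduction

Over finite words, two blocks of first-order quantifiers with order and successor define level 3/2 of the dot-depth hierarchy [17]. Glaßer and Schmitz decided membership in this level by forbidden patterns in automata [4]. Pin and Weil obtained an algebraic criterion by combining their theorem on polynomial closure [9] with wreath products [10]. Place and Zeitoun have a concise proof of a general form of the polynomial closure theorem [12]. Both [9] and [12] construct polynomials along the factorization forests of Simon [15].

Over infinite words, $\Sigma_2[<]$ was characterized by Bojańczyk [2] and by Diekert and Kufleitner [3]. Kallas, Kufleitner, and Lauser added the successor predicate [5, Theorem 3.1], and their theorem is the subject of this paper. Their proof uses factorization forests in one direction and two separate arguments on variable assignments in the other. Decidability also follows from the separation algorithm of Pierron, Place, and Zeitoun [7] together with the transfer theorem of [11]. That route solves a harder problem and relies on the separation machinery for finite words.

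Our proof rests on the following observation. Suppose that $w=puq$, where the prefix $p$ is $\mathcal R$-equivalent to $w$ and the suffix $q$ is $\mathcal L$-equivalent to $w$. Then $u$ can be replaced by any word with the same ends and no new short factors, and the image of $w$ in the monoid can only decrease. So the middle part needs no decomposition at all. If $p$ and $q$ are as short as possible, then deleting one letter from each leaves words in higher $\mathcal J$-classes, and induction applies to them.

Cutting a word at such a prefix and suffix is Schützenberger's idea from his proof that aperiodic languages are star-free [14]. It is also used for unambiguous polynomial closure, see [13]. Our contribution is that this cut suffices for $\Sigma_2$, by Lemma 3.5, which we have not found in the literature. Several supporting ideas come from [5] and are reproved here: moving intervals of variables, passing from finite prefixes to infinite words (see also [3]), and the formula for a monomial. Inserting idempotents into long words is a classical device, used in [5] and [16].

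**Outline** Section 2 fixes the definitions and restates the algebraic and topological conditions in terms of one notion, the *hull* of a word. Section 3 proves the characterization (Theorem 3.1) and decidability (Corollary 3.2). Its core consists of Lemmas 3.5 and 3.6. We import only the textbook facts on Green's relations and regular languages stated in Section 2.

## 2 Preliminaries

The definitions are those of [5], except for hulls.

**Words** Let $\Gamma$ be a finite alphabet and let $\Gamma^\infty=\Gamma^*\cup\Gamma^\omega$. Words named by Latin letters are finite, and those named by Greek letters may be infinite. We write $1$ for the empty word. Infinite products may have empty factors, and $1^\omega=1$. A *$k$-factor* is a factor of length $k$. The set of $k$-factors of $\alpha$ is $\mathrm{alph}_k(\alpha)$. Its prefix and suffix of length $k$, when they exist, are $\mathrm{first}_k(\alpha)$ and $\mathrm{last}_k(\alpha)$.

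**Languages** Fix $k\ge1$. For $|x|=k-1$ put $vx\circ x\beta=vx\beta$. Put also $w\circ1=w$ and $1\circ\alpha=\alpha$, and leave $\circ$ undefined otherwise. For $A\subseteq\Gamma^k$, the set $A^{\circledcirc}$ consists of $1$ and all finite or infinite words of length at least $k$ whose $k$-factors lie in $A$. Let $A^{\circledast}=A^{\circledcirc}\cap\Gamma^*$. A *$k$-factor monomial* has the form

$$A_1^{\circledast}\circ u_1\circ\cdots\circ A_s^{\circledast}\circ u_s\circ A_{s+1}^{\circledcirc}\qquad(A_i\subseteq\Gamma^k,\ |u_i|\ge k),$$

and its *degree* is $|u_1\cdots u_s|$. Finite unions of such monomials and of words shorter than $k$ are *$k$-factor polynomials*. A *factor polynomial* is a $k$-factor polynomial for some $k$.

The *hull* of a word $\alpha$ is

$$\langle\alpha\rangle_k=\begin{cases}\{\alpha\}&\text{if }|\alpha|\le k,\\ \mathrm{first}_k(\alpha)\circ\mathrm{alph}_k(\alpha)^{\circledast}\circ\mathrm{last}_k(\alpha)&\text{if }k<|\alpha|<\infty,\\ \mathrm{first}_k(\alpha)\circ\mathrm{alph}_k(\alpha)^{\circledcirc}&\text{if }\alpha\text{ is infinite.}\end{cases}$$

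In the second case, it consists of the finite words longer than $k$ that have the same first and last $k$ letters as $\alpha$ and no new $k$-factor. In the third case, it consists of the finite and infinite words that have the same first $k$ letters and no new $k$-factor. We always have $\alpha\in\langle\alpha\rangle_k$. The index $k$ is dropped when it is fixed.

**Lemma 2.1** *Let $k\ge1$.*

(1) *If $v\in\langle u\rangle$, then $xvy\in\langle xuy\rangle$.*

(2) *A product $\langle w_1\rangle\cdots\langle w_{n-1}\rangle\langle\beta\rangle$ is either a single word shorter than $k$ or a $k$-factor monomial of degree at most $2kn$.*

*Proof:* (1) This is trivial for $|u|\le k$. Otherwise the first and last $k$ letters are preserved, and each $k$-factor of $xvy$ lies in $x\,\mathrm{first}_k(v)$, in $v$, or in $\mathrm{last}_k(v)\,y$.

(2) Each hull is written with at most $2k$ explicit letters. Merge neighboring explicit words, using $(X\circ y)\,w\,(z\circ Y)=X\circ ywz\circ Y$ for $y,z\in\Gamma^k$. Where needed, pad the ends with $\emptyset^{\circledast}=\emptyset^{\circledcirc}=\{1\}$. □

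**Fragments of First-order Logic** Variables range over the positions of a word. The atomic formulas are $\top$, $\lambda(x)=a$, $x=y$, $x<y$, and $x=y+1$. A sentence of $\Sigma_2[<,+1]$ is a finite disjunction of sentences $\exists\bar x\,\forall\bar y\colon\psi$, where $\psi$ is quantifier-free and either block may be empty. The outer disjunction matters only for the empty word, and it provides the closure under union that is also used in [5]. *Witnesses* for $\alpha\models\varphi$ are values of $\bar x$ that make some disjunct of $\varphi$ true in $\alpha$.

**Finite Monoids** Throughout, $h:\Gamma^*\to M$ is a surjective homomorphism onto a finite monoid with a partial order $\le$ compatible with multiplication. We put $[s]=h^{-1}(s)$. Green's preorders $s\le_{\mathcal R}t$, $s\le_{\mathcal L}t$, and $s\le_{\mathcal J}t$ mean $s\in tM$, $s\in Mt$, and $s\in MtM$, respectively. The associated equivalences are $\mathcal R$, $\mathcal L$, and $\mathcal J$. Finite monoids are *stable* [8]: if $s\mathrel{\mathcal J}t$, then $s\le_{\mathcal R}t$ implies $s\mathrel{\mathcal R}t$, and $s\le_{\mathcal L}t$ implies $s\mathrel{\mathcal L}t$.

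For an idempotent $e\in h(\Gamma^+)$, let $P_e$ be the set of products $x_0f_1x_1\cdots f_mx_m$ with $m\ge1$, $x_i\in M$, and idempotents $f_i\in h(\Gamma^+)$, such that

$$e\le_{\mathcal R}x_0f_1,\qquad e\le_{\mathcal J}f_ix_if_{i+1}\quad(1\le i<m),\qquad e\le_{\mathcal L}f_mx_m.$$

For an idempotent $e\notin h(\Gamma^+)$, let $P_e=\{1\}$. We call $h$ *locally path-top* if $ete\le e$ for all idempotents $e$ and all $t\in P_e$. The next lemma describes $P_e$ by hulls.

**Lemma 2.2** *Let $e\in h(\Gamma^+)$ be idempotent and let $k\ge1$.*

(1) *Every $t\in P_e$ equals $h(v)$ for some $v\in\langle u\rangle_k$ with $u\in[e]$ and $|u|>k$.*

(2) *If $k\ge2|M|$, $u\in[e]$, and $|u|>k$, then $h(\langle u\rangle_k)\subseteq P_e$.*

*Proof:* (1) Write $t=x_0f_1\cdots f_mx_m$ as in the definition. Choose $\bar x_i\in[x_i]$ and $\bar f_i\in[f_i]$ with $|\bar f_i|>k$, and let $v=\bar x_0\bar f_1\cdots\bar f_m\bar x_m$. The words $\bar x_0\bar f_1$, $\bar f_i\bar x_i\bar f_{i+1}$, and $\bar f_m\bar x_m$ together contain all $k$-factors of $v$. They are, respectively, a prefix of some $u_0\in[e]$, a factor of some $u_i\in[e]$, and a suffix of some $u_m\in[e]$. Take $u=u_0\cdots u_m$.

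(2) Write $v\in\langle u\rangle_k$ as $v_1\cdots v_mr$ with $|v_i|=|M|$ and $|r|<|M|$. Two prefixes of $v_i$ have the same image. Hence $v_i=y_iz_i$ with $h(y_i)f_i=h(y_i)$ for some idempotent $f_i\in h(\Gamma^+)$. Let $x_0=h(y_1)$, $x_i=h(z_iy_{i+1})$ for $1\le i<m$, and $x_m=h(z_mr)$. Then $h(v)=x_0f_1\cdots f_mx_m$.

The words $v_1$, $v_iv_{i+1}$, and $v_mr$ have length at most $k$, so they are a prefix, a factor, and a suffix of $u$. Their images are $x_0f_1h(z_1)$, $h(y_i)f_ix_if_{i+1}h(z_{i+1})$, and $h(y_m)f_mx_m$. This gives the three conditions for $P_e$. □

**Recognizability** A pair $(s,e)\in M^2$ is *linked* if $se=s$ and $e^2=e$. The homomorphism $h$ *weakly recognizes* $L\subseteq\Gamma^\infty$ if $L$ is a union of sets $[s][e]^\omega$ with $(s,e)$ linked. It *strongly recognizes* $L$ if, in addition, every such set that meets $L$ is contained in $L$. The language $L$ is *downward closed* for $h$ if $[s][e]^\omega\subseteq L$ and $t\le s$ imply $[t][e]^\omega\subseteq L$.

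The syntactic preorder is given by $v\le_Lu$ if, for all $x,y,z\in\Gamma^*$,

$$xuyz^\omega\in L\Rightarrow xvyz^\omega\in L\qquad\text{and}\qquad x(uy)^\omega\in L\Rightarrow x(vy)^\omega\in L.\tag{1}$$

Its equivalence $\equiv_L$ defines the syntactic homomorphism $h_L$ onto the ordered monoid $\mathrm{Synt}(L)$. We call $\mathrm{Synt}(L)$ locally path-top if $h_L$ is.

We use the following standard facts, see [1, 6] and [3, Section 2]. Regular languages are effectively closed under Boolean operations, and their inclusion problem is decidable. If $L$ is regular, then $\mathrm{Synt}(L)$ is finite and computable, $h_L$ strongly recognizes $L$, and $L$ is downward closed for $h_L$. By Ramsey's Theorem, every infinite sequence in $M$ can be grouped into consecutive blocks with products $s,e,e,\dots$ for a linked pair $(s,e)$. For regular $L$ it follows that

$$h_L(u_i)=h_L(v_i)\text{ for all }i\quad\Longrightarrow\quad\bigl(u_0u_1\cdots\in L\iff v_0v_1\cdots\in L\bigr).\tag{2}$$

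### 2.1 The factor topology

A language is *$k$-open* if it is a union of sets $u\circ A^{\circledcirc}$ with $u\in\Gamma^*$ and $A\subseteq\Gamma^k$. It is *factor open* if it is $k$-open for some $k$.

**Lemma 2.3** *A language $L$ is $k$-open if and only if every infinite $\alpha\in L$ has a factorization $\alpha=w\beta$ with $w\langle\beta\rangle_k\subseteq L$. In this case every sufficiently long prefix $w$ works.*

*Proof:* If $\alpha=w\beta\in u\circ A^{\circledcirc}$ is infinite and $|w|\ge|u|$, then $w\langle\beta\rangle_k\subseteq u\circ A^{\circledcirc}$. Conversely, the sets $w\langle\beta\rangle_k=(w\,\mathrm{first}_k(\beta))\circ\mathrm{alph}_k(\beta)^{\circledcirc}$ for infinite $\beta$ are $k$-open, and so are the singletons $\{u\}=u\circ\emptyset^{\circledcirc}$. □

For infinite $\beta$ we have $\langle\beta\rangle_{k+1}\subseteq\langle\beta\rangle_k$. So every $k$-open language is $(k+1)$-open.

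The following bound is needed only for decidability. It is Proposition 2.2 of [5]. We pump once, where the original proof iterates the pumping.

**Proposition 2.4** *A factor open regular language $L$ is $k$-open for $k=2|\mathrm{Synt}(L)|$.*

*Proof:* Let $L$ be $K$-open, let $h=h_L$, and let $n=k/2$. For each word $v$ of length $n$, pump between two prefixes with equal image to fix a word $\tilde v$ with $h(\tilde v)=h(v)$ and $|\tilde v|\ge K$. For shorter words let $\tilde v=v$.

Write an infinite $\alpha\in L$ as $w\beta$ with $w\in[s]$, $\beta\in[e]^\omega$, and $(s,e)$ linked. Let $\gamma\in\langle\beta\rangle_k$. We show that $w\gamma\in L$. Cut $\gamma=v_1v_2\cdots$ into blocks of length $n$, ending with a shorter block and empty words if $\gamma$ is finite. Put $\tilde\gamma=\tilde v_1\tilde v_2\cdots$.

The word $v_1$ is a prefix of $\beta$, and each $v_iv_{i+1}$ is a factor of $\beta$. Hence $e\le_{\mathcal R}h(\tilde v_1)$ and $e\le_{\mathcal J}h(\tilde v_i\tilde v_{i+1})$. There are only finitely many words $\tilde v_i\tilde v_{i+1}$, so some product $u$ of words from $[e]$ starts with $\tilde v_1$ and contains them all. Thus $u\in[e]$ and $\tilde\gamma\in\langle u^\omega\rangle_K$. Strong recognition gives $wu^\omega\in L$, and Lemma 2.3 gives $wu^j\tilde\gamma\in L$ for large $j$. Since $h(wu^j)=h(w)$, we obtain $w\gamma\in L$ from (2). □

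## 3 The first-order fragment $\Sigma_2$

**Theorem 3.1** (Kallas, Kufleitner, and Lauser [5]) *For every regular language $L\subseteq\Gamma^\infty$, these four conditions are equivalent:*

(1) *Some sentence of $\Sigma_2[<,+1]$ defines $L$.*

(2) *$L$ is a factor polynomial.*

(3) *$L$ is factor open, and some locally path-top homomorphism $h$ onto a finite ordered monoid weakly recognizes $L$, with $L$ downward closed for $h$.*

(4) *$L$ is factor open, and its syntactic monoid is locally path-top.*

We first record the algorithmic consequence, which is also due to [5].

**Corollary 3.2** *Definability of a regular language in $\Sigma_2[<,+1]$ is decidable over $\Gamma^\infty$, over $\Gamma^*$, and over $\Gamma^\omega$.*

*Proof:* Let $M=\mathrm{Synt}(L)$ and $k=2|M|$. By Theorem 3.1, Proposition 2.4, and Lemma 3.7 below, $L$ is definable over $\Gamma^\infty$ if and only if it is a union of words shorter than $k$ and of $k$-factor monomials of degree at most $k\,2^{|M|+2}$. List these finitely many regular languages, and test whether $L$ is the union of those it contains.

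The language $\Gamma^*$ is itself definable. So $L\subseteq\Gamma^*$ is definable over $\Gamma^*$ exactly when it is definable over $\Gamma^\infty$. Likewise, $L\subseteq\Gamma^\omega$ is definable over $\Gamma^\omega$ exactly when $L\cup\Gamma^*$ is definable over $\Gamma^\infty$. □

The rest of the section proves Theorem 3.1. We begin with the only step that analyzes arbitrary formulas.

**Lemma 3.3** *Let $\varphi\in\Sigma_2[<,+1]$ have fewer than $k$ variables. Suppose that $p\beta\gamma\models\varphi$ with all witnesses outside $\beta$, where $\gamma=1$ if $\beta$ is infinite. Let $\beta=\beta_0\beta_1\cdots\beta_{2k}$, and let $\beta'\in\langle\beta\rangle_k$ satisfy $\emptyset\ne\mathrm{alph}_k(\beta')\subseteq\mathrm{alph}_k(\beta_i)$ for all $i$. Then $p\beta'\gamma\models\varphi$.*

*Proof:* Keep the disjunct $\exists\bar x\,\forall\bar y\colon\psi$ and its witnesses in $p$ and $\gamma$. Consider any assignment of $\bar y$ in $p\beta'\gamma$. The positions it uses in $\beta'$ form maximal intervals $I_1<\dots<I_r$, with $r<k$ and $|I_j|<k$. Move $I_j$ to an occurrence of the same factor in $\beta_{2j}$, with two exceptions:

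- An interval containing the first position of $\beta'$ goes to the beginning of $\beta_0$.
- If $\beta$ is finite, an interval containing the last position of $\beta'$ goes to the end of $\beta_{2k}$.

No interval falls under both exceptions, since $|\beta'|\ge k$. The intervals keep their labels and their order, and they remain pairwise non-adjacent. An interval is adjacent to $p$ or to $\gamma$ after the move exactly when it was before. We have therefore found an assignment in $p\beta\gamma$ that satisfies the same atomic formulas. It satisfies $\psi$, and so does the given one. □

**Lemma 3.4** *Every language $L$ defined by a sentence $\varphi\in\Sigma_2[<,+1]$ is factor open, and $h_L$ is locally path-top.*

*Proof:* Let $k$ exceed the number of variables of $\varphi$. Write an infinite word of $L$ as $w\beta$, where $w$ contains the witnesses and every $k$-factor of $\beta$ occurs infinitely often. Then $\beta$ splits into $2k+1$ parts, each containing all of $\mathrm{alph}_k(\beta)$. Lemma 3.3 gives $w\langle\beta\rangle\subseteq L$, so $L$ is $k$-open.

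By Lemma 2.2 (1), it remains to prove $uvu\le_Lu$ whenever $u^2\equiv_Lu$, $|u|>k$, and $v\in\langle u\rangle$. We check the two implications in (1).

Let $xu\gamma\in L$ with $\gamma=yz^\omega$. Then $xu^{k(2k+3)}\gamma\in L$. There are fewer than $k$ witnesses, so one of the $k$ blocks $u\cdot u^{2k+1}\cdot u$ contains none. By Lemma 3.3 we may replace its middle part $u^{2k+1}$ by $v$. Thus $xu^ivu^j\gamma\in L$ for some $i,j\ge1$, and hence $xuvu\gamma\in L$.

Now let $x(uy)^\omega\in L$, so that $x(u^3y)^\omega\in L$. We have $(uvuy)^\omega\in\langle(u^3y)^\omega\rangle$. Since $L$ is $k$-open, Lemma 2.3 gives $x(u^3y)^j(uvuy)^\omega\in L$ for some $j$. By $u^3\equiv_Lu$ and the first implication, we can replace the $j$ remaining blocks $u^3$ by $uvu$, one at a time. Therefore $x(uvuy)^\omega\in L$. □

We turn to the hard direction. In the next three lemmas, $h:\Gamma^*\to M$ is locally path-top and $k\ge2|M|$. The hypothesis on $h$ enters only through the following property:

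$$\text{if }e=h(u)\text{ is idempotent and }v\in\langle u\rangle,\text{ then }e\,h(v)\,e\le e.\tag{3}$$

For $|u|>k$ this follows from Lemma 2.2 (2), and for $|u|\le k$ we have $v=u$.

**Lemma 3.5** *If $h(p)\mathrel{\mathcal R}h(puq)\mathrel{\mathcal L}h(q)$, then $h(pvq)\le h(puq)$ for all $v\in\langle u\rangle$.*

*Proof:* Let $x,z,z',y$ be the images of $p,u,v,q$, and let $s=xzy$. Choose $r,t\in M$ with $x=sr$ and $y=ts$. Put $c=tsr$, so that $c=tx=yr$. Then

$$xzc=xzyr=x,\qquad czy=txzy=y,\qquad czc=txzc=c.$$

In particular, $cz$ is idempotent. For any $\bar c\in[c]$ we have $\bar cv\in\langle\bar cu\rangle$ by Lemma 2.1 (1). So (3) gives $(cz)(cz')(cz)\le cz$, that is, $cz'cz\le cz$. Consequently,

$$xz'y=xz\,(cz'cz)\,y\le xz\,(cz)\,y=xzy.\qquad\square$$

Call a factorization $w=w_1\cdots w_n$ *safe* if $h(v)\le h(w)$ for every $v\in\langle w_1\rangle\cdots\langle w_n\rangle$. The *depth* of $w$ is the largest $d$ for which there is a chain $h(w)=s_1<_{\mathcal J}\dots<_{\mathcal J}s_d$ in $M$. It is at most $|M|$.

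**Lemma 3.6** *Every finite word $w$ of depth $d$ has a safe factorization with at most $2^{d+1}-3$ factors.*

*Proof:* We use induction on $d$. Let $s=h(w)$, and call a factor $u$ of $w$ *light* if $s<_{\mathcal J}h(u)$. A light factor has smaller depth, so it has a safe factorization with at most $2^d-3$ factors. By stability, the image of a prefix that is not light is $\mathcal R$-equivalent to $s$, and the image of a suffix that is not light is $\mathcal L$-equivalent to $s$.

If the empty word is not light, then Lemma 3.5 with $p=q=1$ shows that $w$ by itself is a safe factorization. This covers $d=1$.

Otherwise let $p$ be the longest light prefix of $w$. Since $w$ is not light, $w=paw'$ with $a\in\Gamma$. If $w'$ is light, join safe factorizations of $p$ and $w'$ with the factor $a$. The result is safe because $\langle a\rangle=\{a\}$.

If $w'$ is not light, let $q$ be its longest light suffix. Then

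$$w=p\,a\,u\,b\,q\qquad\text{with }b\in\Gamma\text{ and }h(pa)\mathrel{\mathcal R}s\mathrel{\mathcal L}h(bq).$$

Join safe factorizations of $p$ and $q$ with the three factors $a,u,b$. Every word in the product of the hulls has the form $p'avbq'$ with $h(p')\le h(p)$, $v\in\langle u\rangle$, and $h(q')\le h(q)$. By Lemma 3.5,

$$h(p'avbq')\le h(pa\,v\,bq)\le s.$$

In both cases there are at most $2(2^d-3)+3=2^{d+1}-3$ factors. □

**Lemma 3.7** *Suppose that $L$ is $k$-open, weakly recognized by $h$, and downward closed for $h$. Then $L$ is a $k$-factor polynomial with monomials of degree at most $k\,2^{|M|+2}$.*

*Proof:* We first show that $w\gamma\in L$ and $h(v)\le h(w)$ imply $v\gamma\in L$. Choose a linked pair with $w\gamma\in[s][e]^\omega\subseteq L$. Since $se=s$, we may extend the prefix in $[s]$ until it includes $w$. So $\gamma=x\gamma'$ with $h(wx)=s$ and $\gamma'\in[e]^\omega$. As $h(vx)\le s$, downward closure gives $v\gamma\in[h(vx)][e]^\omega\subseteq L$.

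Now write $\alpha\in L$ as $w\beta$ with $w\langle\beta\rangle\subseteq L$. For finite $\alpha$ take $\beta=1$, and for infinite $\alpha$ use Lemma 2.3. Let $w=w_1\cdots w_n$ be a safe factorization with $n<2^{|M|+1}$. By the first paragraph,

$$\alpha\in\langle w_1\rangle\cdots\langle w_n\rangle\langle\beta\rangle\subseteq L.$$

By Lemma 2.1 (2), this product is a word shorter than $k$ or a monomial of degree at most $k\,2^{|M|+2}$. There are only finitely many such languages, so $L$ is a finite union of them. □

**Lemma 3.8** *Every factor polynomial is definable in $\Sigma_2[<,+1]$.*

*Proof:* A single word is defined by listing its positions and letters and stating that there is no other position. So consider a $k$-factor monomial $A_1^{\circledast}\circ u_1\circ\cdots\circ u_s\circ A_{s+1}^{\circledcirc}$. We may assume $s\ge1$, because $A^{\circledcirc}=\{1\}\cup\bigcup_{u\in A}u\circ A^{\circledcirc}$. We may also assume $|u_i|=k$, by splitting $u_i$ into its successive $k$-factors separated by $\emptyset^{\circledast}$.

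Let $\lambda_u(x)$ be an existential formula stating that $u$ occurs starting at position $x$. The monomial is defined by

$$\exists x_1\cdots\exists x_s\colon\ x_1<\dots<x_s\ \wedge\ \bigwedge_{i=1}^s\lambda_{u_i}(x_i)\ \wedge\ \forall y\bigwedge_{i=1}^{s+1}\ \bigwedge_{u\in\Gamma^k\setminus A_i}\neg\bigl(x_{i-1}<y<x_i\wedge\lambda_u(y)\bigr),$$

where comparisons with $x_0$ and $x_{s+1}$ are omitted. This sentence has a prenex form in $\Sigma_2[<,+1]$. □

*Proof (Theorem 3.1):* Lemma 3.4 gives "1 ⇒ 4". For "4 ⇒ 3", take $h=h_L$. For "3 ⇒ 2", choose $k\ge2|M|$ so large that $L$ is $k$-open, and apply Lemma 3.7. Finally, "2 ⇒ 1" is Lemma 3.8. □

## 4 Summary

Every word of a $\Sigma_2[<,+1]$-language lies in a bounded product of hulls that is contained in the language. Openness supplies the last hull, and Schützenberger's cut supplies the others. Table 1 shows where the proof departs from the original.

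| Step | In [5] | Here |
|---|---|---|
| Logic to topology | moving intervals of variables | the same idea (Lemma 3.3) |
| Logic to algebra | a second argument, which relocates the witnesses | Lemma 3.3 again, with witnesses fixed |
| Algebra to polynomials | Factorization Forest Theorem, then induction on the forest | one inequality, then induction on depth (Lemmas 3.5 and 3.6) |
| Bound for the topology | iterated pumping | one pumping step (Proposition 2.4) |

Table 1: The two proofs compared

Lemma 3.5 uses nothing about hulls beyond property (3) and the inclusion $x\langle u\rangle\subseteq\langle xu\rangle$. The same inclusion holds when $\langle u\rangle$ is the least language containing $u$ in a finite lattice of languages closed under quotients. If the letters $a$ and $b$ are kept as markers, then Lemma 3.6 produces marked products of such languages. So the argument also replaces factorization forests in the characterization of polynomial closure in [12].

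**Open problems** The number of hulls in Lemma 3.6 is exponential in the depth, and we do not know whether this growth is necessary. It would also be interesting to know whether a similar cut simplifies the separation problem for $\Sigma_2$, where property (3) is not available.
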